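# Analytic free boundaries and boundary regularity of all orders for mixed local–nonlocal and nonlocal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of $-\Delta u+(-\Delta)^su=f$ that vanish outside a smooth domain are in general only $C^{3-2s}$ up to the boundary. We show that this loss occurs only in the normal direction, describe it to all orders, and prove that it does not affect free boundaries. Nondegenerate $C^{1,\gamma}$ free boundaries in the one-phase and obstacle problems are smooth, and they are real analytic when the data are analytic. The same proof applies to purely nonlocal stable operators. There it gives analyticity of the free boundary in both problems for every analytic kernel.

## 1. Introduction

### 1.1. Known results

**Mixed operators.** Boundary $C^{1,\beta}$ estimates for $-\Delta+(-\Delta)^s$ were obtained in [BDVV, BMS, SVWZ]. Abatangelo, Affili and Cozzi [AAC] proved $C^{3-2s}$ regularity up to the boundary ($C^{2-\varepsilon}$ if $s=1/2$). They showed by a one-dimensional example that this is optimal.

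This raises the question of what replaces the higher-order boundary theory of the Laplacian. In particular, does the theorem of Kinderlehrer and Nirenberg [KN] on smoothness and analyticity of free boundaries survive? The classical bootstrap stops after finitely many steps, because the solution is not smooth up to the boundary.

**Purely nonlocal operators.** For stable operators of order $2\mu$ with smooth kernels, the best results known to me are the following.

- *Dirichlet problem.* In smooth domains, $u/d^\mu$ is $C^\infty$ [Gr, AR].
- *Obstacle problem.* Near regular points the free boundary is $C^{1,\gamma}$ [CRS] and then $C^\infty$ [JN, KRS, AR]. Analyticity is known for the fractional Laplacian [KRS], through the extension problem.
- *One-phase problem.* Flat free boundaries are $C^{1,\gamma}$ [DSS, RW2]. They are $C^\infty$ for the half-Laplacian [DS1] and for the fractional Laplacian [Ly]. For general kernels, Barrios, Ros-Oton and Weidner [BRW] prove $C^{2,\gamma}\Rightarrow C^\infty$. They identify $C^{1,\gamma}\Rightarrow C^{2,\gamma}$ as the remaining step and announce it as future work.

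### 1.2. Setting

Let $n\ge2$ and $\kappa\in\{\infty,\omega\}$, where $C^\omega$ means real analytic. For $0<\sigma<1$, let $\mathcal K_\sigma$ be the class of even kernels satisfying
$$|D^jK(z)|\le C_j|z|^{-n-2\sigma-j}\qquad(z\ne0,\ j\ge0),\tag{1.1}$$
with $C_j\le C^{j+1}j!$ if $\kappa=\omega$. Put
$$L_Ku(x)=\mathrm{p.v.}\int\big(u(x)-u(x+z)\big)K(z)\,dz.$$
We consider
$$\mathcal L=P+L_K,\qquad K\in\mathcal K_s,\quad 0<s<\mu\le1,$$
where the principal part $P$ is one of the following:

- $P=-\Delta$, if $\mu=1$. In this case we set $J=0$.
- $P=L_J$, if $\mu<1$, with $J\in\mathcal K_\mu$ positive and homogeneous of degree $-n-2\mu$.

The kernel $K$ may vanish or change sign. Examples are $-\Delta+(-\Delta)^s$, anisotropic stable operators, $(-\Delta)^\mu+(-\Delta)^s$, and the operator with tempered kernel $e^{-|z|}|z|^{-n-2\mu}$.

Throughout, $B$ is a ball centered at $0\in\partial\Omega$. The open set $\Omega$ is, in $B$, the epigraph of a $C^{1,\gamma}$ function for some $\gamma>0$. We write $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$, and $\nu$ is the inner unit normal. Given $f\in C^\kappa(B\times\mathbb R)$, a *solution* of
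$$\mathcal Lu=f(x,u)\ \text{ in }\Omega\cap B,\qquad u=0\ \text{ in }B\setminus\Omega\tag{1.2}$$
is a function $u\in C^2(\Omega\cap B)$ satisfying (1.2) pointwise, with $|u|\le Cd^\mu$ in $B$ and $\int|u|(1+|x|)^{-n-2s}<\infty$. If $K=0$, the last exponent may be replaced by $-n-2\mu$. By Lemma 2.2, $u/d^\mu$ has continuous boundary values.

### 1.3. Results

**Theorem 1 (one-phase and overdetermined problems).** *Let $u$ solve (1.2) and suppose that*
$$u/d^\mu=Q(x,\nu(x))\quad\text{on }\partial\Omega\cap B,$$
*where $Q\in C^\kappa(B\times S^{n-1})$ and $Q(0,\nu(0))\ne0$. Then $\partial\Omega$ is $C^\kappa$ near $0$.*

**Theorem 2 (obstacle problems).** *Let $w\in C^1(B)$ solve (1.2). Suppose that $|\nabla w|\le Cd^\mu$ in $B$ and $\limsup_{x\to0}|w(x)|/|x|^{1+\mu}>0$. Then $\partial\Omega$ is $C^\kappa$ near $0$.*

**Theorem 3 (no tangential loss).** *Let $u$ solve (1.2) and let $\partial\Omega$ be $C^\kappa$. Then for some $\alpha,t_0>0$ the map*
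$$x\longmapsto\big(t\mapsto t^{-\mu}u(x+t\nu(x))\big)$$
*is $C^\kappa$ from a neighborhood of $0$ in $\partial\Omega$ to $C^\alpha([0,t_0])$. In particular, $u/d^\mu$ is $C^\kappa$ on $\partial\Omega$ near $0$.*

For a kernel $K$ homogeneous of degree $-n-2\sigma$, set
$$\Lambda_K(\nu)=\tfrac12\int_{S^{n-1}}|\theta\cdot\nu|^{2\sigma}K(\theta)\,d\theta.$$

**Theorem 4 (complete normal expansion).** *Let $\mathcal L=-\Delta+L_K$ with $K$ homogeneous of degree $-n-2s$. Let $\partial\Omega$ and $f=f(x)$ be smooth, and let $u$ solve (1.2). Put $\Sigma=\{1+i+j(2-2s):i,j\in\mathbb N_0\}$.*

*There are smooth functions $a_{\beta,l}$ on a neighborhood $\Gamma$ of $0$ in $\partial\Omega$ such that, for every $m\in\mathbb N$,*
$$u(x+t\nu(x))=\sum_{\beta\in\Sigma,\ \beta\le m}\ \sum_{l=0}^{l_\beta}a_{\beta,l}(x)\,t^\beta\log^lt+R_m(x,t),$$
*with $R_m\in C^m(\Gamma\times[0,t_0))$ and $R_m=o(t^m)$. No logarithms occur if $s$ is irrational. The first nonsmooth term is*
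$$\frac{\Lambda_K(\nu)\,\partial_\nu u}{2s(1-2s)(2-2s)(3-2s)}\,t^{3-2s}\quad(s\ne\tfrac12),\qquad\quad\tfrac12\Lambda_K(\nu)\,\partial_\nu u\;t^2\log t\quad(s=\tfrac12).$$

So for $K>0$, the threshold of [AAC] is attained in every smooth domain, at every point where $\partial_\nu u\neq0$.

In the obstacle problem $\min\{\mathcal Lu,u-\varphi\}=0$, call a free boundary point $x_0$ *regular* if
$$r^{-1-\mu}(u-\varphi)(x_0+rx)\to a\,(x\cdot e)_+^{1+\mu}$$
locally uniformly as $r\to0$, for some $a>0$ and $|e|=1$.

**Corollary 5.**

**(a)** *Let $\mu=1$. Let $u$ be bounded, belong to $W^{2,p}_{\rm loc}(B)$ for all $p<\infty$, and solve the obstacle problem a.e. in $B$, with $\varphi$ bounded and $C^\kappa$ in $B$. Then the free boundary is $C^\kappa$ near every regular point.*

**(b)** *Let $\mu<1$ and $K=0$. Let $u$ be the decaying solution of the obstacle problem in $\mathbb R^n$, with $\varphi\in C_c^\infty$. Then the free boundary is $C^\kappa$ near every regular point around which $\varphi$ is $C^\kappa$.*

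**(c)** *Let $\mu<1$ and let $u\geq0$ be a local minimizer of $\iint|u(x)-u(y)|^2J(x-y)\,dx\,dy+|\{u>0\}|$. Then a relatively open and dense part of the free boundary is $C^\kappa$. If $n=2$, the whole free boundary is $C^\kappa$.*

**What is new.** To my knowledge, Theorems 1–4 are new for mixed operators, already for $\kappa=\infty$. For purely nonlocal operators, the new statements are:

- analyticity in the one-phase problem, even for the fractional Laplacian;
- analyticity in the obstacle problem for general kernels;
- analyticity of $u/d^\mu$ along the boundary;
- the implication $C^{1,\gamma}\Rightarrow C^\infty$ in the one-phase problem for general smooth kernels, which contains the step left in [BRW].

Singular free boundary points are not treated.

### 1.4. Method

The main observation is Proposition 3.1. The pull-back of $\mathcal L$ by a diffeomorphism that is only $C^{1,\alpha}$ at the boundary depends *analytically* on that diffeomorphism. Moreover, it does so in weighted spaces in which the linearized free boundary problems satisfy estimates without loss.

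We then slide the solution along the free boundary and prove that it depends analytically on the sliding parameter. No higher normal derivative is ever estimated up to the boundary.

The sliding argument is the parameter trick of Angenent [An], localized in [EPS] and used in [KRS] for the extension problem. The weighted spaces are modeled on [GH, AAC]. The cancellation obtained by freezing the kernel appears in [RS] and, for shape derivatives, in [T]. Recovering $\nu$ from the derivatives of $w$ in Theorem 2 follows [DS2, AR].

## 2. Linear tools

Write $H=\{y_n>0\}$, $B_R^+=B_R\cap H$, $B_R'=B_R\cap\partial H$, and $U(y)=(y_n)_+^\mu$. Fix $\alpha>0$ such that
$$4\alpha<\min\{\gamma,s,\mu-s\},\qquad(2\sigma,2\sigma+\alpha]\cap\mathbb Z=\emptyset\ \text{ for }\sigma\in\{s,\mu\}.$$
Put $K_r(z)=r^{n+2\mu}K(rz)$ for $r>0$, and $K_0=0$. Then $K_r$ satisfies (1.1) with constants $r^{2\mu-2s}C_j$.

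We use three known linear results.

**(L1) Interior estimates.** For $r\in[0,1]$, $\beta\ge0$ and $R<R'\le1$,
$$\|v\|_{C^{\beta+2\mu}(B_R)}\le C\Big(\|(P+L_{K_r})v\|_{C^\beta(B_{R'})}+\|v\|_{L^\infty(B_{R'})}+\int\Big[\frac{|v|}{(1+|x|)^{n+2\mu}}+\frac{r^{2\mu-2s}|v|}{(1+|x|)^{n+2s}}\Big]dx\Big).$$
Here $C$ is independent of $r$, and the norm on the left is a Zygmund norm if $\beta+2\mu\in\mathbb N$. This is standard elliptic regularity: after the kernels are cut off, the operator is a Fourier multiplier with an elliptic symbol in $S^{2\mu}_{1,0}$, uniformly in $r$.

**(L2) Dirichlet estimates.** Let $0<\beta<\mu$. Let $D$ be a $C^{1,\beta}$ domain with distance function $d_D$, and $\tilde B$ a ball centered on $\partial D$. Let $v$ be continuous, with $|v|\le1$ in $\mathbb R^n$, $v=0$ in $\tilde B\setminus D$, and $Pv=F$ in $D\cap\tilde B$, where
$$\|F(x+d_D(x)\,\cdot)\|_{C^\alpha(B_{1/4})}\le d_D(x)^{\beta-\mu}.\tag{2.1}$$
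Then there is a function $c$ on $\partial D\cap\frac12\tilde B$ such that
$$\|c\|_{C^\beta}\le C,\qquad|v(x)-c(x_0)d_D(x)^\mu|\le C|x-x_0|^{\mu+\beta}.$$
If $D$ is bounded and smooth and (2.1) holds in all of $D$, then $Pv=F$ has a unique continuous solution vanishing outside $D$, and $|v|\le Cd_D^\mu$.

For $\mu=1$, see [GH], [GT, Corollary 8.36] and [AAC, Theorem 3.1]. For $\mu<1$, see [RS, Propositions 3.1 and 3.2]; existence follows by truncating $F$ and using the barrier in [RS, Lemma 2.9]. The expansion in [RS] uses a regularized distance. This equals a constant times $d_D(1+O(|x-x_0|^\beta))$, so the two forms are equivalent. The Hölder bound for $c$ follows by comparing the expansions at two points.

**(L3) Oblique derivative estimate.** Let $\theta\in\mathbb R^n$ with $\theta_n=1$. There are $r_0,C>0$ with the following property. Let $w\in C(\overline H)$ be bounded, with $P(y_n^{\mu-1}w\,\mathbf 1_H)=0$ in $B_{1/2}^+$. Suppose that $w$ is differentiable at the points of $B'_{1/2}$, with $\partial_\theta w=g\in C^\alpha$ there. Then
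$$\|w\|_{C^{1,\alpha}(\overline{B_{r_0}^+})}\le C\big(\|w\|_{L^\infty(H)}+\|g\|_{C^\alpha(B'_{1/2})}\big).$$
For $\mu=1$ this is classical [Li]. For $\mu<1$ and $\theta=e_n$ it is [RW1, Theorem 1.7]. The shear $y\mapsto(y'+y_n\theta',y_n)$ preserves the class of kernels and reduces a general $\theta$ to $e_n$.

We also need an elementary estimate. For a continuous function $m(p,x,z)$, defined for $z\neq0$ and even in $z$, set
$$T^\sigma_mW(p)=\mathrm{p.v.}\int\big(W(p)-W(p+z)\big)\frac{m(p,p+z,z)}{|z|^{n+2\sigma}}\,dz.$$

**Lemma 2.1.** *Let $\sigma\in\{s,\mu\}$ with $\sigma<1$, and let $a,b\ge0$ with $a+b<2\sigma$. Suppose that, for all $\xi$ and $z$,*
$$\|W\|_{C^{2\sigma+\alpha}(B_{1/2})}\le1,\qquad\|W\|_{C^\alpha(B_1(\xi))}\le(1+|\xi|)^b,$$
$$\|m(\cdot,\cdot,z)\|_{C^2(B_{1/2}\times B_{1/2})}\le1,\qquad\|m(\cdot,\cdot,z)\|_{C^\alpha(B_1\times B_1(\xi))}\le(1+|\xi|)^a.$$
*Then $\|T_m^\sigma W\|_{C^\alpha(B_{1/4})}\le C$.*

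*Proof.* For $|z|\ge1/8$, the integrand has $C^\alpha$ norm in $p$ at most $C|z|^{a+b-n-2\sigma}$. This is integrable.

For $|z|<1/8$, write $m(p,p+z,z)=m(p,p,z)+e(p,z)$. On $B_{1/4}$ we have
$$\|e(\cdot,z)\|_{C^1}\le C|z|,\qquad\|W-W(\cdot+z)\|_{C^\alpha}\le C|z|^{\min\{2\sigma,1\}}.$$
So the contribution of $e$ is bounded in $C^\alpha$. By evenness, what remains is
$$\frac12\int_{|z|<1/8}\delta(p,z)\frac{m(p,p,z)}{|z|^{n+2\sigma}}\,dz,\qquad\delta(p,z)=2W(p)-W(p+z)-W(p-z).$$
Let $\ell=2\sigma+\alpha$ and $t=|p-p'|$. Then $|\delta|\le C|z|^\ell$. This bounds the integral, and also the increment coming from $m(p,p,z)$.

The increment $|\delta(p,z)-\delta(p',z)|$ is at most $C|z|^\ell$ for $|z|\le t$. For $|z|>t$ it is at most $Ct^\ell$ if $\ell<1$, and at most $Ct|z|^{\ell-1}$ if $\ell>1$. Integration against $|z|^{-n-2\sigma}$ gives $Ct^\alpha$. ∎

From now on $u$ and $f$ may take values in $\mathbb R^N$, with $\mathcal L$ acting componentwise.

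**Lemma 2.2.** *Let $u$ solve (1.2). After multiplying $u$ by a cutoff equal to $1$ near $0$, shrinking $B$, and adding a $C^\kappa$ function of $x$ to $f$, we have*
$$|u|\le C\min\{d^\mu,1\}\ \text{ in }\mathbb R^n,\qquad|D^ju|\le C_jd^{\mu-j}\ \text{ in }\Omega.\tag{2.2}$$
*Moreover, there is $c\in C^{4\alpha}(\partial\Omega\cap B)$ such that*
$$|u(x)-c(x_0)d(x)^\mu|\le C|x-x_0|^{\mu+4\alpha}\qquad(x_0\in\partial\Omega\cap B).\tag{2.3}$$

*Proof.* Replacing $u$ by $\zeta u$ adds $\int(1-\zeta(z))u(z)(J+K)(z-x)\,dz$ to $f$. By (1.1), this function is $C^\kappa$ near $0$. We may therefore assume the first bound in (2.2).

For $x\in\Omega$ near $0$ and $r=d(x)$, the function $r^{-\mu}u(x+r\xi)$ is bounded by
$$C\min\{(1+|\xi|)^\mu,\ r^{s-\mu}(1+|\xi|)^s\}.$$
Its tail in (L1) is thus bounded. Iterating (L1) gives the second bound near $0$, and a further cutoff makes it global. In particular $u\in C^{0,\mu}(\mathbb R^n)\subset C^s(\mathbb R^n)$.

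Apply Lemma 2.1 with $\sigma=b=s$, $a=0$, $W=r^{-s}u(x+r\,\cdot)$ and $m=|rz|^{n+2s}K(rz)$. It gives
$$\|(L_Ku)(x+r\,\cdot)\|_{C^\alpha(B_{1/4})}\le Cr^{-s}\le Cr^{4\alpha-\mu}.$$
Now (L2) with $\beta=4\alpha$, applied to $Pu=f-L_Ku$, gives (2.3). ∎

## 3. The pulled-back operator

For $y\in H$ and a function $g$, write $g^y(\xi)=g(y+y_n\xi)$. We use three Banach spaces.

**Solutions.** $X$ consists of the functions $V=Uq$ supported in $\overline B_{10}$ such that $q$ has boundary values $\tau=\tau V$ and
$$\|V\|_X=\|\tau\|_{C^\alpha(\mathbb R^{n-1})}+\sup_{y\in H}y_n^{-\alpha}\|q^y-\tau(y')\|_{C^{2\mu+\alpha}(B_{1/2})}<\infty.$$
Two points of $H$ either lie in a common ball $B_{y_n/2}(y)$ or can be compared through the boundary. Hence
$$\|q\|_{C^\alpha(\overline H)}+\|V\|_{C^{0,\mu}(\mathbb R^n)}\le C\|V\|_X.\tag{3.1}$$

**Right-hand sides.** $Y$ consists of the functions on $\bigcup_{y\in B_2^+}B_{y_n/4}(y)\subset B_3^+$ with
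$$\|F\|_Y=\sup_{y\in B_2^+}y_n^{\mu-\alpha}\|F^y\|_{C^\alpha(B_{1/4})}<\infty.$$
Restriction maps $C^\alpha(\overline B_3)$ continuously into $Y$.

**Diffeomorphisms.** $\mathcal D$ consists of the maps $\phi\in C^{1,\alpha}(\mathbb R^n;\mathbb R^n)\cap C^3(H)$ with
$$\|\phi\|_{\mathcal D}=\|\phi\|_{C^{1,\alpha}}+\sup_H\big(y_n^{1-\alpha}|D^2\phi|+y_n^{2-\alpha}|D^3\phi|\big)<\infty.$$
Let $\mathcal U=\{\mathrm{id}+\phi:\phi\in\mathcal D,\ \|D\phi\|_\infty<1/2\}$. Its elements are bi-Lipschitz diffeomorphisms of $\mathbb R^n$.

For an operator $L$ and $\Phi\in\mathcal U$, define
$$L_\Phi V=\big(L(V\circ\Phi^{-1})\big)\circ\Phi.$$
A map $G$ between Banach spaces is $C^\omega$ if it is $C^\infty$ and locally $\|D^jG\|\le C^{j+1}j!$.

**Proposition 3.1.** *The maps $(\Phi,V)\mapsto P_\Phi V$ and $(\Phi,V)\mapsto(L_K)_\Phi V$ are $C^\kappa$ from $\mathcal U\times X$ to $Y$. On bounded sets, the derivative of the second map is bounded by $C\max_{j\le3}C_j$, with $C_j$ as in (1.1).*

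*Proof.* **Step 1: an algebra of coefficients.** Let $\mathcal A$ be the space of continuous functions $m(p,x,z)$, even in $z\ne0$, with finite norm
$$\sup_z\Big(\|m(\cdot,\cdot,z)\|_{C^\alpha(\mathbb R^{2n})}+\sup_{y\in B_2^+}\ \sup_{p,x\in B_{y_n/2}(y)}\ \sum_{j=1,2}y_n^{j-\alpha}|D^j_{p,x}m|\Big).$$
Let $\mathcal A_0$ be the closed subspace of functions homogeneous of degree $0$ in $z$. Since $y_n\le2$, both are Banach algebras.

Let $F_z$ be a family of functions on a convex open set, continuous and even in $z$. For a vector $m$ of elements of $\mathcal A$ with range in that set, the chain rule gives
$$\|F_z(m)\|_{\mathcal A}\le C(1+\|m\|_{\mathcal A})^2\sup_z\|F_z\|_{C^2}.$$
Suppose the $F_z$ are $C^\kappa$ with uniform bounds. Apply this inequality to their derivatives and to the remainder in Taylor's formula. It follows that $m\mapsto F_z(m)$ is smooth, with $j$-th derivative of norm at most $C^{j+1}\sup_z\|F_z\|_{C^{j+2}}$ on bounded sets. Hence this map is $C^\kappa$. The same argument applies to composition operators on $C^\alpha$.

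**Step 2: the map $(m,V)\mapsto T^s_mV$ is bounded from $\mathcal A\times X$ to $Y$.** Let $\|m\|,\|V\|\le1$ and $y\in B_2^+$. Put $m^y(\xi,\xi',z)=m(y+y_n\xi,y+y_n\xi',y_nz)$. Then
$$(T_m^\sigma V)^y=y_n^{-2\sigma}\,T^\sigma_{m^y}V^y.$$
By (3.1), Lemma 2.1 applies, up to a constant factor, to $m^y$ and $y_n^{-s}V^y$, with $a=0$ and $b=s$. Therefore
$$\|(T^s_mV)^y\|_{C^\alpha(B_{1/4})}\le Cy_n^{-s}\le Cy_n^{\alpha-\mu}.$$

**Step 3: if $\mu<1$, the map $(m,V)\mapsto T^\mu_mV$ is bounded from $\mathcal A_0\times X$ to $Y$.** Normalize as in Step 2 and set $m_0(z)=m(y,y,z)$. This function is even and homogeneous of degree $0$.

In polar coordinates, $T^\mu_{m_0}$ is an average of one-dimensional fractional Laplacians along lines. Since $t_+^\mu$ is $\mu$-harmonic on $(0,\infty)$, we have $T^\mu_{m_0}U=0$ in $H$. Hence
$$T^\mu_mV=T^\mu_m\big(V-\tau(y')U\big)+\tau(y')\,T^\mu_{m-m_0}U.$$

For the first term, apply Lemma 2.1 with $a=0$ and $b=\mu+\alpha$ to $m^y$ and
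$$y_n^{-\mu-\alpha}\big(V-\tau(y')U\big)^y=(1+\xi_n)_+^\mu\;y_n^{-\alpha}\big(q^y-\tau(y')\big).$$
The hypotheses follow from (3.1) and the definition of $X$.

For the second term, apply it with $a=\alpha$ and $b=\mu$ to $y_n^{-\alpha}(m^y-m_0)$ and $y_n^{-\mu}U^y=(1+\xi_n)_+^\mu$.

In both cases $a+b=\mu+\alpha<2\mu$. We obtain $\|(T_m^\mu V)^y\|_{C^\alpha(B_{1/4})}\le Cy_n^{\alpha-\mu}$.

**Step 4: the integral operators.** Let
$$S_\Phi(p,x)=\int_0^1D\Phi(p+t(x-p))\,dt,$$
so that $\Phi(p+z)-\Phi(p)=S_\Phi(p,p+z)z$. A change of variables gives
$$(L_K)_\Phi V=T^s_{m_\Phi}V,\qquad m_\Phi(p,x,z)=|z|^{n+2s}K\big(S_\Phi(p,x)z\big)\det D\Phi(x).\tag{3.2}$$

We check that the principal values agree. If $2s<1$, the integrals converge absolutely. If $2s\geq1$, the set $\Phi(B_\varepsilon(p))$ differs from the symmetric ellipsoid $\Phi(p)+D\Phi(p)B_\varepsilon$ by a set of measure $O(\varepsilon^{n+1})$. On that set the integrand is $O(\varepsilon^{1-n-2s})$. The error is $O(\varepsilon^{2-2s})$, which tends to $0$.

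The maps $\Phi\mapsto S_\Phi$ and $\Phi\mapsto D\Phi(x)$ are continuous and affine, with values in $\mathcal A_0^{n\times n}$. By (1.1), the functions $F_z(S)=|z|^{n+2s}K(Sz)$ satisfy
$$|D^jF_z|\le2^{n+2s+j}C_j\quad\text{on }\{|S-I|<1/2\}.$$
By Step 1, $\Phi\mapsto m_\Phi\in\mathcal A$ is $C^\kappa$. Step 2 now gives both assertions about $L_K$.

For $P=L_J$, formula (3.2) holds with $(J,\mu)$ in place of $(K,s)$. Then $m_\Phi\in\mathcal A_0$, and Step 3 applies.

**Step 5: the Laplacian.** By Step 1, $\Theta=(D\Phi)^{-1}\in\mathcal A_0^{n\times n}$ depends analytically on $\Phi$. We have
$$\Delta_\Phi V=\sum_{i,j,l}\Theta_{jl}\,\partial_j(\Theta_{il}\,\partial_iV).$$
In $C^\alpha(B_{1/4})$, the functions $\Theta^y$ and $(DV)^y$ are $O(1)$. The functions $(D\Theta)^y$ and $(D^2V)^y=(D^2(V-\tau(y')U))^y$ are $O(y_n^{\alpha-1})$. So $\Delta_\Phi V\in Y$ is a bounded trilinear function of $(\Theta,\Theta,V)$. ∎

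## 4. Regularity of families of solutions

The following variant of the implicit function theorem needs only an a priori estimate. It does not need surjectivity.

**Lemma 4.1.** *Let $\mathcal X,\mathcal Y$ be Banach spaces and $Z\subset\mathcal X$ a closed subspace. Let $O\subset\mathbb R^{n-1}$ be open, $\mathcal N\subset\mathcal X$ open and convex, and $G:O\times\mathcal N\to\mathcal Y$ of class $C^\kappa$. Suppose that a bounded linear map $A$ satisfies*
$$\|z\|\le M\|Az\|\ \text{ for }z\in Z,\qquad\|D_xG-A\|\le\frac1{2M}\ \text{ on }O\times\mathcal N.$$
*Suppose that $x_\lambda\in\mathcal N$, $G(\lambda,x_\lambda)=0$ and $x_\lambda-x_{\lambda'}\in Z$ for all $\lambda,\lambda'\in O$. Then $\lambda\mapsto x_\lambda$ is $C^\kappa$.*

*Proof.* By the mean value inequality, as $\lambda'\to\lambda$,
$$\|x_{\lambda'}-x_\lambda\|\le2M\|G(\lambda',x_{\lambda'})-G(\lambda',x_\lambda)\|=2M\|G(\lambda,x_\lambda)-G(\lambda',x_\lambda)\|=O(|\lambda'-\lambda|).$$
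The operator $T(\lambda)=D_xG(\lambda,x_\lambda)$ satisfies $\|z\|\le2M\|T(\lambda)z\|$ on $Z$. The difference quotients $z_t=(x_{\lambda+te}-x_\lambda)/t$ satisfy $T(\lambda)z_t\to-(\partial_eG)(\lambda,x_\lambda)$, so they are Cauchy. Thus $\partial_ex_\lambda\in Z$ exists, and
$$T(\lambda)\,\partial_ex_\lambda=-(\partial_eG)(\lambda,x_\lambda).\tag{4.1}$$

Next, suppose that $T(\lambda)z(\lambda)=b(\lambda)$, with $z(\lambda)\in Z$ and $T,b\in C^j$. We claim that $z\in C^j$. For $j=0$ this follows from
$$T(\lambda)\big(z(\lambda)-z(\lambda')\big)=b(\lambda)-b(\lambda')-\big(T(\lambda)-T(\lambda')\big)z(\lambda').$$
For $j\ge1$, the same identity shows that $\partial_ez$ exists and solves $T\partial_ez=\partial_eb-(\partial_eT)z$. The claim follows by induction. Applied to (4.1), it shows that $x_\lambda\in C^j$ implies $x_\lambda\in C^{j+1}$. Hence $x_\lambda$ is $C^\infty$.

Now let $\kappa=\omega$. Fix $\lambda$ and a unit vector $e$. Let $z(t)=\sum_{j\ge1}z_jt^j$ be the formal Taylor series of $x_{\lambda+te}-x_\lambda$. Then
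$$T(\lambda)z(t)=-\sum_{(i,l)\ne(0,0),(0,1)}t^i\,G_{il}[z(t),\dots,z(t)],\qquad\|G_{il}\|\le C^{i+l},$$
with $C$ locally uniform in $\lambda$ and independent of $e$. The coefficient of $t^j$ on the right involves only $z_1,\dots,z_{j-1}$. By induction, $\|z_j\|\le a_j$, where $a(t)=\sum_{j\geq1} a_jt^j$ solves
$$a=2M\sum_{(i,l)\ne(0,0),(0,1)}(Ct)^i(Ca)^l.$$
The series $a(t)$ converges near $0$, by the scalar analytic implicit function theorem. So $\|\partial_e^jx_\lambda\|\le C_1^{j+1}j!$, locally uniformly in $\lambda$ and uniformly in $e$. Taylor's formula gives analyticity. ∎

## 5. Blow-up

Let $u$ be as in Lemma 2.2. Rotate so that $\nu(0)=e_n$. Then $\Omega=\{x_n>h^*(x')\}$ near $0$, with $h^*(0)=0$ and $\nabla h^*(0)=0$.

Fix $\eta\in C_c^\infty(B_9)$ with $\eta=1$ on $B_8$. Put
$$c_0=c(0),\qquad\Omega_r=r^{-1}\Omega,\qquad v_r(x)=\eta(x)\,r^{-\mu}u(rx),\qquad V_*=c_0\,\eta\, U.$$
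For small $r>0$ we have $(P+L_{K_r})v_r=f_r(x,v_r)$ in $\Omega_r\cap B_7$, where
$$f_r(x,v)=r^\mu f(rx,r^\mu v)+\int(1-\eta(z))\,r^{-\mu}u(rz)\,(J+K_r)(z-x)\,dz.$$
Each $f_r$ is $C^\kappa$ on $B_7\times\mathbb R^N$.

By (2.2) and (2.3), $r^{-\mu}u(rz)\to c_0U(z)$ and
$$|r^{-\mu}u(rz)|\le C\min\{|z|^\mu,\ r^{s-\mu}|z|^s\}.$$
So the term containing $K_r$ is $O(r^{\mu-s})$, together with its derivatives. By dominated convergence,
$$f_r\to f_0(x):=c_0\int(1-\eta(z))U(z)J(z-x)\,dz\quad\text{in }C^2_{\rm loc}(B_7\times\mathbb R^N).$$
Since $PU=0$ in $H$, we have $PV_*=f_0$ in $B_7^+$.

For small $r\ge0$, define
$$\mathcal E_r(\Phi,V)=P_\Phi V+(L_{K_r})_\Phi V-f_r(\Phi,V)\in Y^N.$$
By Proposition 3.1, on a fixed neighborhood of $(\mathrm{id},V_*)$ in $\mathcal U\times X^N$,
$$\mathcal E_r\text{ is }C^\kappa,\qquad D\mathcal E_r\to D\mathcal E_0\ \text{ uniformly as }r\to0.\tag{5.1}$$

**Lemma 5.1.** *For small $r>0$ and $|\lambda|<r$, let $\Phi=\Phi_{r,\lambda}$ be diffeomorphisms equal to the identity outside a fixed ball. Suppose that $\Phi^{-1}(\Omega_r)\cap B_{20}=B_{20}^+$ and that, uniformly in $\lambda$,*
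$$\|\Phi-\mathrm{id}\|_{C^{1,4\alpha}}+\sum_{j=2}^6\sup_Hy_n^{j-1-4\alpha}|D^j\Phi|\to0\quad\text{as }r\to0.$$
*Put $V_{r,\lambda}=v_r\circ\Phi_{r,\lambda}$. Then $(\Phi_{r,\lambda},V_{r,\lambda})\to(\mathrm{id},V_*)$ in $\mathcal U\times X^N$, uniformly in $\lambda$, and $\mathcal E_r(\Phi_{r,\lambda},V_{r,\lambda})=0$. Moreover, with $x=\Phi(y',0)$,*
$$\tau V_{r,\lambda}(y')=\eta(x)\,c(rx)\,\big(\nu(rx)\cdot\partial_n\Phi(y',0)\big)^\mu.\tag{5.2}$$

*Proof.* The convergence of $\Phi$ and the equation are immediate. Let $q=V_{r,\lambda}/U$, and let $\tau$ be the right side of (5.2).

For $y\in B_{15}^+$, the distance from $\Phi(y)$ to $\partial\Omega_r$ is comparable to $y_n$. It equals
$$y_n\,\nu(rx)\cdot\partial_n\Phi(y',0)+O(y_n^{1+4\alpha}).$$
Hence (2.2), (2.3) and the chain rule give, uniformly in $r$ and $\lambda$,
$$\|\tau\|_{C^{4\alpha}}\le C,\qquad|q(y)-\tau(y')|\le Cy_n^{4\alpha},\qquad|D^jq|\le Cy_n^{-j}\quad(j\le6).$$
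By (2.3), $q\to c_0\eta$ locally uniformly in $H$. The second bound makes this convergence uniform on $\overline H$.

Let $p=q-c_0\eta$ and $\varepsilon=\sup|p|$, so that $\varepsilon\to0$. Interpolation gives $\|p(\cdot,0)\|_{C^\alpha}\to0$. On $B_{1/2}$, the function $p^y-p(y',0)$ is bounded in $C^6$. Its supremum is at most
$$C\min\{\varepsilon,y_n^{4\alpha}\}\le C\varepsilon^{1/2}y_n^{2\alpha}.$$
By interpolation, its $C^3$ norm is at most $C\varepsilon^{1/4}y_n^\alpha$. Since $2\mu+\alpha<3$, this proves convergence in $X^N$. ∎

## 6. The linearized problem

Let $0<\rho<1/24$; it will be fixed in Lemma 6.2. Choose even functions $\psi\in C_c^\infty(B_1')$ and $\zeta\in C_c^\infty(-1,1)$, with $\int\psi=1$ and $\zeta=1$ near $0$. For $h$ defined on $\mathbb R^{n-1}$, set
$$Eh(y)=\zeta(y_n/\rho)\int h(y'+y_nz')\,\psi(z')\,dz'.$$
Then $Eh=h$ and $\partial_nEh=0$ on $\partial H$. The usual mollifier estimates give, for $0<\beta<1$ and $j\ge2$,
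$$\|Eh\|_{C^{1,\beta}(\mathbb R^n)}+\sup_Hy_n^{j-1-\beta}|D^jEh|\le C\|h\|_{C^{1,\beta}}.\tag{6.1}$$

Let $Z_0$ be the space of $k\in C^{1,\alpha}(\mathbb R^{n-1})$ supported in $\overline{B'_\rho}$. Let $X_0$ be the space of $W\in X$ supported in $\overline B_{3\rho}$. If $k\in Z_0$, then $Ek$ is supported in $\overline B_{3\rho}$.

**Lemma 6.1.** *For $k\in Z_0$ and $W\in X^N$,*
$$D\mathcal E_0(\mathrm{id},V_*)(Ek\,e_n,W)=P\big(W-c_0\,Ek\,\partial_nU\big).$$
*In particular, $\|P(c_0Ek\,\partial_nU)\|_Y\le C\|k\|_{C^{1,\alpha}}$.*

*Proof.* The derivative exists by Proposition 3.1, and its $W$-part is $PW$. It suffices to identify the other part pointwise. Let
$$\phi=Ek,\qquad\Phi_t=\mathrm{id}+t\phi e_n,\qquad v^t=V_*\circ\Phi_t^{-1}.$$
Then $\mathcal E_0(\Phi_t,V_*)=(Pv^t-f_0)\circ\Phi_t$.

Fix $y\in B_3^+$ and a function $\vartheta\in C_c^\infty(H)$ equal to $1$ near $y$. The function $\vartheta v^t$ is smooth in $(t,x)$, with $t$-derivative $-\vartheta\phi\,\partial_nV_*$ at $t=0$.

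For $x$ near $y$, put $g_x=-(1-\vartheta)J(\cdot-x)$. Then
$$P\big((1-\vartheta)v^t\big)(x)=\int v^tg_x=\int V_*\,(g_x\circ\Phi_t)\,(1+t\,\partial_n\phi).$$
This is smooth in $(t,x)$. Its $t$-derivative at $0$ is $\int V_*\,\partial_n(g_x\phi)=-\int g_x\,\phi\,\partial_nV_*$.

Thus $Pv^t(x)$ is smooth near $(0,y)$, and $\partial_tPv^t|_{t=0}=-P(\phi\,\partial_nV_*)$. The outer composition with $\Phi_t$ contributes nothing, because $Pv^0-f_0=0$ near $y$. Finally, $\eta=1$ on the support of $\phi$. ∎

**Lemma 6.2.**

**(a)** *$\|W\|_X\le C\|PW\|_Y$ for all $W\in X_0$.*

**(b)** *Let $N=1$, $c_0\ne0$ and $b\in\mathbb R^{n-1}$. If $\rho$ is small enough, then for all $(k,W)\in Z_0\times X_0$,*
$$\|k\|_{C^{1,\alpha}}+\|W\|_X\le C\Big(\|P(W-c_0Ek\,\partial_nU)\|_Y+\|\tau W+b\cdot\nabla k\|_{C^\alpha(B_2')}\Big).$$

*Proof.* Fix a smooth domain $D$ with $B_{3/2}^+\subset D\subset B_2^+$. Then $d_D\le y_n$ in $D$, with equality in $B_{3/4}^+$. So every $F$ with $\|F\|_Y\le1$ satisfies (2.1) in $D$, with $\beta=\alpha$.

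**(a)** Let $\|PW\|_Y\le1$, $W=Uq$ and $\tau=\tau W$. The function $W$ vanishes outside $D$. By (L2), we have $|W|\le C$, $\|\tau\|_{C^\alpha}\le C$, and
$$|W(x)-\tau(y')U(x)|\le C|x-(y',0)|^{\mu+\alpha}\qquad(x\in\mathbb R^n,\ |y'|\le1/4).$$

For $y\in H$ with $|y|\le1/4$, let $R=y_n^{-\mu-\alpha}(W-\tau(y')U)^y$. Then $|R(\xi)|\le C(1+|\xi|)^{\mu+\alpha}$ and $\|PR\|_{C^\alpha(B_{3/4})}\le C$. By (L1) with $r=0$, $\|R\|_{C^{2\mu+\alpha}(B_{1/2})}\le C$. This is the required bound, since
$$y_n^{-\alpha}(q^y-\tau(y'))=(1+\xi_n)^{-\mu}R.$$

For $|y|>1/4$, we have $q^y=0$ on $B_{1/2}$, and either $\tau(y')=0$ or $y_n>1/8$. The bound holds in this case too.

**(b)** Put $F=P(W-c_0Ek\,\partial_nU)$ and $g=\tau W+b\cdot\nabla k$. Assume $\|F\|_Y+\|g\|_{C^\alpha}\le1$. In $H$,
$$W-c_0Ek\,\partial_nU=y_n^{\mu-1}w,\qquad w=y_nq-c_0\mu\,Ek.$$
The function $w$ is continuous on $\overline H$ and vanishes outside $B_{3\rho}$. At points of $\partial H$ it equals $-c_0\mu k$ and is differentiable, with gradient $(-c_0\mu\nabla k,\ \tau W)$. Hence
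$$\partial_\theta w=g\ \text{ on }\partial H,\qquad\theta=\big(-b/(c_0\mu),\,1\big).$$

Let $v_1$ solve $Pv_1=F$ in $D$, with $v_1=0$ outside $D$. Put $w_1=y_n^{1-\mu}v_1$. By (L2), $w_1$ is continuous, bounded by $C$, and zero on $\partial H$. It is differentiable at the points of $B'_{1/2}$, with gradient $(0,\tau_1)$ and $\|\tau_1\|_{C^\alpha}\le C$.

So (L3) applies to $w_2=w-w_1$. It gives
$$\|w_2\|_{C^{1,\alpha}(\overline{B^+_{r_0}})}\le C_0\big(\|w_2\|_{L^\infty(H)}+1\big),$$
with $r_0$ and $C_0$ independent of $\rho$.

Outside $B_{3\rho}$ we have $w_2=-w_1$. If $3\rho<r_0$, integration along rays therefore gives
$$\|w_2\|_{L^\infty(H)}\le\|w_1\|_{L^\infty(H)}+3\rho\,\|\nabla w_2\|_{L^\infty(B_{r_0}^+)}.$$
Choose $\rho$ so that also $6\rho C_0\le1$. Then the last term can be absorbed, and $\|w_2\|_{C^{1,\alpha}(\overline{B^+_{r_0}})}\le C$. Since $w_2=-c_0\mu k$ on $\partial H$, we get $\|k\|_{C^{1,\alpha}}\le C$.

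Finally, Lemma 6.1 gives $\|PW\|_Y\le C$, and part (a) bounds $W$. ∎

## 7. Proofs of Theorems 1–3

Fix a radial function $\chi\in C_c^\infty(B_\rho)$ with $\chi=1$ on $B_{\rho/2}$.

### 7.1. Sliding along the free boundary

For $\lambda\in\mathbb R^{n-1}$ and $h\in C^{1,\alpha}(\mathbb R^{n-1})$, set
$$\Phi[\lambda,h](y)=y+\chi(y)(\lambda,0)+Eh(y)\,e_n.$$
By (6.1), this is a continuous affine map into $\mathrm{id}+\mathcal D$. On $\partial H$ we have $\partial_n\Phi[\lambda,h]=e_n$.

The inner normal of $\Phi(H)$ at $\Phi(y',0)$ is
$$\nu_\Phi(y')=\frac{D\Phi(y',0)^{-T}e_n}{|D\Phi(y',0)^{-T}e_n|}.$$
The map $(\lambda,h)\mapsto\nu_{\Phi[\lambda,h]}\in C^\alpha$ is analytic near $(0,0)$. Its $h$-derivative there is $k\mapsto(-\nabla k,0)$.

Let $\tilde\eta\in C_c^\infty(\mathbb R^n)$ equal $1$ on $B_{30}$. For $|\lambda|<r$, define
$$h_r(y')=\tilde\eta(y',0)\,r^{-1}h^*(ry'),\qquad h_{r,\lambda}(y')=h_r\big(y'+\chi(y',0)\lambda\big),\qquad\Phi_{r,\lambda}=\Phi[\lambda,h_{r,\lambda}].$$
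Then $\|h_{r,\lambda}\|_{C^{1,4\alpha}}\le Cr^{4\alpha}$. The diffeomorphism $\Phi_{r,\lambda}$ maps $\partial H$ onto the graph of $h_r$, and hence $H$ onto its epigraph. By (6.1), Lemma 5.1 applies. Thus
$$x_{r,\lambda}:=(h_{r,\lambda},V_{r,\lambda})\to(0,V_*)\quad\text{in }\mathcal X:=C^{1,\alpha}(\mathbb R^{n-1})\times X^N,$$
uniformly in $|\lambda|<r$. Outside $\overline B_{3\rho}$, the map $\Phi_{r,\lambda}$ does not depend on $\lambda$. Therefore
$$x_{r,\lambda}-x_{r,\lambda'}\in Z:=Z_0\times X_0^N.$$

Below we write the free boundary condition as $\mathcal B_r(\Phi_{r,\lambda},V_{r,\lambda})=0$. The map $\mathcal B_r$ will take values in a product of copies of $C^\alpha(B_2')$ and have the properties (5.1). Set
$$G_r(\lambda,h,V)=\big(\mathcal E_r(\Phi[\lambda,h],V),\ \mathcal B_r(\Phi[\lambda,h],V)\big),\qquad A=D_{(h,V)}G_0(0,0,V_*).$$

**Claim.** *If $\|z\|\le M\|Az\|$ on $Z$ for some $M$, then $\partial\Omega$ is $C^\kappa$ near $0$.*

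By continuity of $DG_0$ and (5.1), there is a ball $\mathcal N\subset\mathcal X$ centered at $(0,V_*)$ such that
$$\|D_{(h,V)}G_r-A\|\le\frac1{2M}\quad\text{on }\{|\lambda|<r\}\times\mathcal N$$
for all small $r$. Fix such an $r$, small enough that all $x_{r,\lambda}$ lie in $\mathcal N$. Since $G_r(\lambda,x_{r,\lambda})=0$, Lemma 4.1 shows that $\lambda\mapsto h_{r,\lambda}$ is $C^\kappa$. In particular,
$$\lambda\mapsto h_{r,\lambda}(0)=r^{-1}h^*(r\lambda)$$
is $C^\kappa$. This proves the claim.

### 7.2. Proof of Theorem 1

Here $N=1$ and $c_0=Q(0,e_n)\ne0$. Define
$$\mathcal B_r(\Phi,V)=\tau V-Q\big(r\Phi(\cdot,0),\nu_\Phi\big)\,(\nu_\Phi\cdot e_n)^\mu.$$
It has the properties (5.1), by Step 1 of Proposition 3.1. By (5.2) and the boundary condition, $\mathcal B_r(\Phi_{r,\lambda},V_{r,\lambda})=0$ on $B_2'$.

Let $b\in\mathbb R^{n-1}$ be the gradient of $Q(0,\cdot)$ on the sphere at $e_n$. By Lemma 6.1, for $(k,W)\in Z$,
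$$A(k,W)=\big(P(W-c_0Ek\,\partial_nU),\ \tau W+b\cdot\nabla k\big).$$
Choose $\rho$ as in Lemma 6.2(b). That lemma is then the hypothesis of the Claim. ∎

### 7.3. Proof of Theorem 2

After a cutoff, $w\in C_c^1(\mathbb R^n)$, and $w$ is smooth in $\Omega$ near $0$. We may therefore differentiate the equation. The vector
$$u=(u^0,\dots,u^n)=(w,\partial_1w,\dots,\partial_nw)$$
solves a system of the form (1.2):
$$\mathcal Lu^0=f(x,u^0),\qquad\mathcal Lu^i=f_{x_i}(x,u^0)+f_u(x,u^0)\,u^i.$$
Let $(c^0,\dots,c^n)$ be the boundary values of $u/d^\mu$, and put $\mathbf c=(c^1,\dots,c^n)$.

By (2.3), for $x_0\in\partial\Omega$ near $0$,
$$r^{-\mu}\nabla w(x_0+rx)\to\mathbf c(x_0)\,(x\cdot\nu(x_0))_+^\mu$$
locally uniformly. The limit is curl free, so $\mathbf c(x_0)$ is parallel to $\nu(x_0)$.

Also $\mathbf c(0)\ne0$. Otherwise (2.3) would give $|w(x)|\le C|x|^{1+\mu+4\alpha}$, contrary to the hypothesis. Thus $c_0^n\ne0$, and $c_0^i=0$ for $1\le i<n$.

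Define
$$\mathcal B_r(\Phi,V)=\big((\nu_\Phi)_n\,\tau V^i-(\nu_\Phi)_i\,\tau V^n\big)_{1\le i<n}.$$
This map is analytic and independent of $r$. By (5.2), it vanishes at $(\Phi_{r,\lambda},V_{r,\lambda})$. For $(k,W)\in Z$, the components of $A(k,W)$ are
$$P\big(W^i-c_0^iEk\,\partial_nU\big)\quad(0\le i\le n),\qquad\tau W^i+c_0^n\,\partial_ik\quad(1\le i<n).$$

This system is triangular, and we bound its unknowns by $C\|A(k,W)\|$ in three steps.

1. For $1\le i<n$ we have $c_0^i=0$, so Lemma 6.2(a) bounds $\|W^i\|_X$.
2. The boundary components then bound $\|\nabla k\|_{C^\alpha}$. Since $k$ has compact support, they bound $\|k\|_{C^{1,\alpha}}$.
3. Lemmas 6.1 and 6.2(a) now bound $W^0$ and $W^n$.

The Claim finishes the proof. ∎

### 7.4. Proof of Theorem 3

Use the normal coordinates
$$\Psi(y)=(y',h^*(y'))+y_n\,\nu(y',h^*(y')).$$
This map is $C^\kappa$ near $0$, with $\Psi(0)=0$ and $D\Psi(0)=I$. Put
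$$\Psi_r=\mathrm{id}+\tilde\eta\,\big(r^{-1}\Psi(r\,\cdot)-\mathrm{id}\big),\qquad\Phi_{r,\lambda}(y)=\Psi_r\big(y+\chi(y)(\lambda,0)\big),\quad|\lambda|<r.$$
These maps satisfy the hypotheses of Lemma 5.1. They depend on $\lambda$ only for $y\in B_\rho$, and $\Psi_r$ is $C^\kappa$ in $B_{30}$. Hence $\lambda\mapsto\Phi_{r,\lambda}\in\mathcal U$ is $C^\kappa$.

Apply Lemma 4.1 with $G(\lambda,V)=\mathcal E_r(\Phi_{r,\lambda},V)$, $A=P$ and $Z=X_0$. Its hypotheses hold for small $r$, by (5.1), Lemma 5.1 and Lemma 6.2(a). So $\lambda\mapsto V_{r,\lambda}\in X$ is $C^\kappa$. For $|y|<\rho/2$,
$$V_{r,\lambda}(y)=r^{-\mu}\,(u\circ\Psi)\big(r(y'+\lambda),\,ry_n\big).\tag{7.1}$$
Restrict $V_{r,\lambda}/U$ to $y'=0$ and use (3.1). This gives the theorem. ∎

## 8. Proof of Theorem 4

Write $t=y_n$, and let $\tilde u=u\circ\Psi$ on a small cylinder $\mathcal C=B'_{t_0}\times(-t_0,t_0)$. For $\sigma\in\mathbb R$, let
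$$\mathcal H^\sigma=C^\infty\big(B'_{t_0};H^\sigma_{\rm loc}(-t_0,t_0)\big).$$
Equivalently, $\mathcal H^\sigma$ consists of the distributions whose $y'$-derivatives of all orders lie in the Sobolev space $H^\sigma_{\rm loc}(\mathcal C)$. By (7.1) and (3.1), $\tilde u\in\mathcal H^1$.

The symbol of $L_K$ is homogeneous of degree $2s$ and smooth away from the origin. So for $t>0$ the equation reads
$$\partial_t^2\tilde u=\tilde L\tilde u+b\,\partial_t\tilde u+\Delta'\tilde u+g.\tag{8.1}$$
Here $b,g\in C^\infty(\mathcal C)$, and $\Delta'$ is a differential operator in $y'$ with smooth coefficients. The operator $\tilde L$ is a properly supported classical pseudodifferential operator of order $2s$.

Call $a(y')\,t_+^\beta\log^lt$, with $a$ smooth, a *term of exponent $\beta$*. It lies in $\mathcal H^\sigma$ for $\sigma<\beta+1/2$. We need two facts.

**(i)** $\tilde L$ maps $\mathcal H^\sigma$ into $\mathcal H^{\sigma-2s}$. Indeed, its iterated commutators with $\partial_{y'}$ have order $2s$.

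**(ii)** Let $\beta\ge1$ and $\sigma\in\mathbb R$. On $\{t>0\}$, the image under $\tilde L$ of a term of exponent $\beta$ is a finite sum of terms with exponents in $\beta-2s+\mathbb N_0$, plus the restriction of an element of $\mathcal H^\sigma$. The power of the logarithm can increase only if $\beta-2s\in\mathbb Z$.

To prove (ii), note that a term is a distribution conormal to $\{t=0\}$. For large $\pm\xi>0$, its symbol is a combination of the functions $a(y')|\xi|^{-\beta-1}\log^{l'}|\xi|$ with $l'\le l$.

By the symbol expansion for conormal distributions [Hö, §18.2], its image is again conormal. The symbol of the image is an asymptotic sum of functions $a^\pm_{j,l'}(y')|\xi|^{2s-\beta-1-j}\log^{l'}|\xi|$. The part with $j=0$ is obtained by multiplying by the principal symbol of $\tilde L$ in the conormal direction. Remainders of sufficiently negative order give elements of $\mathcal H^\sigma$.

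Finally, for $e>-1$ and $t>0$, the oscillatory integral $\int_1^\infty \exp(\pm it\xi)\,\xi^{-e-1}\log^{l'}\xi\,d\xi$ equals an entire function of $t$ plus $t^e$ times a polynomial in $\log t$. This polynomial has degree at most $l'$, or at most $l'+1$ if $e\in\mathbb N_0$. This proves (ii).

**Induction.** Let $(\mathrm E_\sigma)$ be the statement that $\tilde u=\Pi+R$ on $\mathcal C$, where $\Pi$ is a finite sum of terms with exponents in $\Sigma$ and $R\in\mathcal H^\sigma$. It holds for $\sigma=1$, with $\Pi=0$.

Assume $(\mathrm E_\sigma)$. Let $\varepsilon=\min\{1,2-2s\}$, and pick $\sigma'\in(\sigma+\varepsilon/2,\sigma+\varepsilon]$ with $\sigma'\notin\mathbb Z+\frac12$.

Use (i) and (ii), and expand the coefficients of (8.1) in powers of $t$. On $\{t>0\}$, the right side of (8.1) becomes a finite sum of terms with exponents $e>-1$ and $e+2\in\Sigma$, plus the restriction of an element of $\mathcal H^{\sigma'-2}$.

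Integrating twice in $t$ gives $\tilde u=\Pi'+R'$ for $t>0$. Here $\Pi'$ has exponents in $\Sigma$ and $R'\in\mathcal H^{\sigma'}$. The constants of integration are smooth in $y'$, because $\tilde u\in\mathcal H^1$. Also $R'(y',0)=0$, because $\tilde u(y',0)=0$.

Move the Taylor terms of $R'$ of degrees $1\le j<\sigma'-\frac12$ into $\Pi'$. What remains of $R'$ has vanishing traces at $t=0$. Its restriction to $t>0$, extended by zero, therefore lies in $\mathcal H^{\sigma'}$. This proves $(\mathrm E_{\sigma'})$.

So $(\mathrm E_\sigma)$ holds for all $\sigma$. For $\sigma>m+1$, the remainder $R$ is $C^m$ and vanishes for $t<0$. This gives the expansion. Its coefficients do not depend on $m$, by uniqueness of asymptotic expansions. If $s$ is irrational, then $\beta-2s\notin\mathbb Z$ for all $\beta\in\Sigma$, so no logarithm is ever created.

**The first nonsmooth term.** The leading term of $\tilde u$ is $(\partial_\nu u)\,t_+$. In the conormal direction, the principal symbol of $\tilde L$ is the symbol of the one-dimensional operator with kernel $\Lambda_K(\nu)|t|^{-1-2s}$.

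Apply this one-dimensional operator to a cutoff of $t_+$. Since $(t_+)''$ is the Dirac mass, the result has second derivative $-\Lambda_K(\nu)t^{-1-2s}$ for $t>0$, modulo a function smooth up to $0$. The first nonsmooth term on the right of (8.1) is therefore
$$\Lambda_K(\nu)\,\partial_\nu u\,\frac{t^{1-2s}}{2s(1-2s)}\quad(s\ne\tfrac12),\qquad\Lambda_K(\nu)\,\partial_\nu u\,\log t\quad(s=\tfrac12).$$
Two integrations give the stated formula. ∎

## 9. Proof of Corollary 5

**Regularity of $\mathcal L\varphi$.** We first check that $\mathcal L\varphi$ is $C^\kappa$ near any point, say $0$, around which $\varphi$ is $C^\kappa$. Let $\varphi$ be $C^\kappa$ near $\overline B_{2R}$, and let $|x|$ be small. Split the integral defining $L_K\varphi(x)$, or $L_J\varphi(x)$, into three regions.

- On $\{|z|<R\}$, write the integrand with second differences.
- On $\{x+z\notin B_{2R}\}$, use $x+z$ as the variable of integration.
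- The remaining region is $\{t\theta:R<t<\ell(x,\theta)\}$, where $\ell=-x\cdot\theta+\sqrt{(x\cdot\theta)^2+4R^2-|x|^2}$. Rescale $t$ to a fixed interval.

Each piece is now an integral, over a fixed set, of functions that are $C^\kappa$ in $x$ with integrable bounds. Hence $\mathcal L\varphi$ is $C^\kappa$ near $0$.

In (a) and (b), it therefore suffices to check the hypotheses of Theorem 2 for $w=u-\varphi$, $\Omega=\{w>0\}$ and $f=-\mathcal L\varphi$. The nondegeneracy condition holds by the definition of a regular point.

**(a)** We have $u\in C^{1,\beta}_{\rm loc}(B)$ for all $\beta<1$. After a cutoff, Lemma 2.1 shows that $g=L_Ku-\Delta\varphi$ is locally Hölder continuous. Moreover,
$$w\ge0,\qquad\Delta w=g\,\mathbf 1_{\{w>0\}}.$$
At a regular point, the blow-up gives $g(x_0)=2a>0$. So near $x_0$, the function $w$ solves the classical obstacle problem with a positive Hölder right-hand side. For that problem, the free boundary is a $C^{1,\gamma}$ graph near regular points, and $|\nabla w|\le Cd$ [Ca, Bl, FGS].

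**(b)** Near a regular point, the free boundary is a $C^{1,\gamma}$ graph and $w\in C^{1,\mu}$; see [CRS] and [FR, Chapter 4]. Hence $|\nabla w|\le Cd^\mu$.

**(c)** By [RW2], the free boundary is $C^{1,\gamma}$ on a relatively open and dense set, and everywhere if $n=2$. Near such points, $u$ solves (1.2) with $K=0$ and $f=0$, and
$$u/d^\mu=C\,\Lambda_J(\nu)^{-1/2}$$
for a constant $C>0$. For a rotation $\mathcal R$,
$$\Lambda_J(\mathcal Re_n)=\tfrac12\int_{S^{n-1}}|\theta_n|^{2\mu}J(\mathcal R\theta)\,d\theta.$$
So $\Lambda_J$ is positive and $C^\kappa$ on the sphere, and Theorem 1 applies. ∎
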